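\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\pa}{\mathrm{pa}}

\begin{document}

\title{\bf Detecting Evolutionary Shifts on a Phylogeny: an Exact Polynomial-Time Algorithm and its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Past adaptive events are commonly inferred by modelling traits as a Brownian motion or Ornstein--Uhlenbeck process along a phylogeny, and looking for the branches on which the mean has shifted. There are exponentially many configurations of shifts, and current methods explore them by stepwise search, the lasso or EM, with no guarantee of finding the best one. We determine when the best configuration can be found efficiently. For one trait measured on $n$ species, we show that dynamic programming maximises the penalised likelihood exactly, on any tree, in $O(n^{3.33})$ operations. Previous worst-case bounds were exponential. The result is sharp in two directions. With two traits the problem is NP-complete. With one trait but a prescribed number of shifts it is W[1]-hard, and so, unlike its analogue for time-series, has no polynomial-time algorithm under standard assumptions. Both hard cases admit a fully polynomial approximation scheme.
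\end{abstract}

\section{Introduction}

Locating abrupt changes in the history of a trait is one of the central tasks of comparative biology. It has been used to study body size in turtles (Jaffe et al., 2011), morphology in lizards (Mahler et al., 2013) and brain shape in monkeys (Aristide et al., 2016). In the usual model the trait evolves along a known tree as a Brownian motion (Felsenstein, 1985) or an Ornstein--Uhlenbeck process (Hansen, 1997), its mean shifts on a few unknown branches, and we observe it only at the tips. The natural estimate of these branches maximises the likelihood, either with a penalty for each shift or with the number of shifts fixed.

Many ways of searching for the shifts have been proposed. They include stepwise selection (Ingram and Mahler, 2013; Ho and An\'e, 2014), reversible-jump MCMC (Uyeda and Harmon, 2014), the lasso (Khabbazian et al., 2016), EM (Bastide et al., 2017, 2018) and ensembles of lasso fits (Zhang et al., 2024). None is guaranteed to return the best configuration, whilst checking all configurations of $K$ shifts for $n$ species takes of order $n^K$ fits. To our knowledge it has not been known whether an efficient exact method exists.

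For a time-series, the corresponding problem is solved by conditioning on the most recent changepoint. On a tree this fails, as there are exponentially many choices for the part of the tree that lies above all the shifts. One can instead condition on the current value of the mean, and propagate the cost as a piecewise quadratic function (Rigaill, 2015; Maidstone et al., 2017). Romano et al. (2022) do so for a series whose mean follows a random walk between changes, and Th\'epaut (2019) for independent observations on a tree. The difficulty is that the number of pieces can double at a single branch. For this reason Kolmogorov et al. (2016) obtain only an exponential bound for truncated total variation on a tree. The algorithm of Kuric et al. (2024) for non-convex piecewise quadratic costs on a tree, a class that contains ours, likewise has an exponential worst-case bound.

Polynomial bounds are known for some neighbouring problems on trees. For quadratic optimisation with indicators on the nodes (Bhathena et al., 2024) or with box constraints (Del Pia and Khajavirad, 2026), each node adds only a bounded number of pieces, so doubling does not occur. The closest result to ours is that of Li and Han (2026), who solve the Potts model on trees in polynomial time, with a near-quadratic bound for square error loss. In our setting this is the case where every internal branch has length zero. Species are then independent given the shifts, which removes the correlation that comparative methods are designed to model.

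We settle the problem for arbitrary branch lengths. For one trait we prove that the cost functions have at most $4n^{\log_2 5}$ pieces, so the penalised likelihood can be maximised exactly in polynomial time. We then show that, under standard complexity assumptions, this extends neither to two traits nor to a prescribed number of shifts. For a time-series both extensions are routine.

Section~\ref{sec:model} sets out the model, the two estimation problems and the recursion. Section~\ref{sec:alg} gives the algorithm and bounds its cost. Section~\ref{sec:limits} contains the hardness results and the approximation scheme, and we close with a discussion. Proofs are in the Supplementary Material.

\section{Modelling and Detecting Shifts}\label{sec:model}

\subsection{Model}

Consider a tree with root $o$ and $n\ge2$ tips, in which each internal node has at least two children. We identify a node $v\neq o$ with the branch joining it to its parent, $\pa(v)$. This branch has length $\ell_v\ge0$, with $\ell_v>0$ if $v$ is a tip. The tree is \emph{ultrametric} if all tips are at the same distance from the root.

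The values $x_v\in\R^d$ of $d$ traits start from an unknown $x_o=\mu$ and satisfy
\begin{equation}\label{eq:model}
x_v=x_{\pa(v)}+\delta_v+\eta_v,\qquad \eta_v\sim\mathcal N(0,\ell_vI_d)\ \text{independently}.
\end{equation}
Here $\delta_v=0$ unless $v$ belongs to an unknown set $S$ of branches, the \emph{shifts}. We observe $y_i=x_i$ at each tip $i$. A known rate matrix can be absorbed by transforming the traits, and independent measurement error with known isotropic variance by lengthening the terminal branches.

This model also covers the Ornstein--Uhlenbeck process on an ultrametric tree, for a given selection strength $\alpha$ common to all traits (Bastide et al., 2017, 2018). A shift in the optimum then moves the means of all tips below it by the same amount. Given the root, the covariance of two tips that diverged at time $t$ is proportional to $e^{2\alpha t}-1$. So we recover (\ref{eq:model}) by rescaling the node times.

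\subsection{Maximum Likelihood Estimation}

Let $T$ be the matrix with $T_{iv}=1$ if branch $v$ lies on the path from the root to tip $i$, and $T_{iv}=0$ otherwise. Each trait has covariance matrix $V=T\,\mathrm{diag}(\ell)\,T^\top$, which is positive definite. Up to a constant, minus twice the maximised log-likelihood for a set of shifts $S$ is
\[
\C(S)=\min_{\mu,\,\delta}\ \sum_{j=1}^d (y^j-\mu^j\mathbf 1-T\delta^j)^\top V^{-1}(y^j-\mu^j\mathbf 1-T\delta^j),
\]
where $j$ indexes traits and $\delta$ vanishes outside $S$. We call $\C(S)$ the \emph{cost}. Given penalties $\beta_v\ge0$, usually all equal to some $\beta$, the \emph{penalised problem} is
\begin{equation}\label{eq:pen}
\min_S\Big\{\C(S)+\sum_{v\in S}\beta_v\Big\}.
\end{equation}
Given an integer $K$, the \emph{constrained problem} is
\begin{equation}\label{eq:con}
\min_{|S|=K}\C(S).
\end{equation}

Although $V$ is dense, the cost has the following standard local form.

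\begin{proposition}\label{prop:local}
We have
\[
\C(S)=\min_x\sum_{v\notin S}\frac{\|x_v-x_{\pa(v)}\|^2}{\ell_v},
\]
where the sum is over branches, and the minimum is over node values with $x_i=y_i$ at the tips. A term with $\ell_v=0$ is read as the constraint $x_v=x_{\pa(v)}$.
\end{proposition}

Thus placing a shift on a branch amounts to deleting that branch.

\subsection{Dynamic Programming Recursion}

For an internal node $v$, let $Q_v(x)$ be the smallest penalised cost of the branches below $v$, given $x_v=x$. For any $v\ne o$, let $M_v(x)$ be the smallest penalised cost of branch $v$ and the branches below it, given $x_{\pa(v)}=x$. Define the infimal convolution
\[
\I_\ell f(x)=\min_u\big\{f(u)+\|x-u\|^2/\ell\big\},\qquad \I_0f=f.
\]

\begin{proposition}\label{prop:rec}
For a tip, $M_i(x)=\min\{\|x-y_i\|^2/\ell_i,\ \beta_i\}$. For an internal node,
\begin{equation}\label{eq:rec}
Q_v=\sum_{w:\,\pa(w)=v}M_w,\qquad M_v=\min\Big\{\I_{\ell_v}Q_v,\ \min_uQ_v(u)+\beta_v\Big\}.
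\end{equation}
The value of (\ref{eq:pen}) is $\min_xQ_o(x)$.
\end{proposition}

The two terms in $M_v$ correspond to the absence and the presence of a shift on branch $v$. The second does not depend on $x$, so it truncates the first at a constant level.

\section{A Polynomial-Time Algorithm for One Trait}\label{sec:alg}

\subsection{The Algorithm}

Throughout this section $d=1$. By a \emph{quadratic} we mean a function $q(x)=a(x-m)^2+c$ with $a,c\ge0$, so constants are included. Sums of quadratics are quadratics, and
\begin{equation}\label{eq:quad}
\I_\ell q(x)=\frac{a}{1+\ell a}(x-m)^2+c.
\end{equation}

\begin{definition}
An \emph{envelope} is the pointwise minimum $f$ of finitely many quadratics. Its \emph{pieces} are the maximal intervals of positive length on which it equals a single quadratic. We write $\kappa(f)$ for the number of pieces minus one, and $\nu(f)$ for the number of distinct quadratics that appear on them.
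\end{definition}

The quadratic on each piece is at least $f$ on the whole line, so $f$ is the minimum of these quadratics. As addition and $\I_\ell$ distribute over minima, every $Q_v$ and $M_v$ is an envelope. This leads to the following algorithm.

\medskip\hrule\smallskip
\noindent{\bf Algorithm 1: exact detection of shifts}
\begin{enumerate}
\item Make the tree binary by inserting branches of length zero. Give these a penalty larger than $\sum_iy_i^2/\ell_i\ge\C(\emptyset)$, so that they are never selected.
\item Set $M_i$ at each tip as in Proposition~\ref{prop:rec}.
\item Visit the internal nodes $v$, children before parents.
\begin{enumerate}
\item Obtain the pieces of $Q_v$ by merging the pieces from the two children.
\item If $v\ne o$, obtain $M_v$ as the minimum of the constant $\min Q_v+\beta_v$ and the quadratics $\I_{\ell_v}q$, for $q$ appearing in $Q_v$.
\end{enumerate}
With each quadratic, store pointers to those from which it was formed.
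\item Take the quadratic of $Q_o$ with the smallest minimum, and follow the pointers to recover the shifts.
\end{enumerate}
\hrule\medskip

The recursion is the natural one. What has to be shown is that the envelopes stay small.

\subsection{Counting Pieces}

The first fact we need is that infimal convolution keeps the pieces in order and creates no new ones. This is Theorem 1 of Romano et al. (2022); see also Bhathena et al. (2024). We include a short proof for envelopes.

\begin{lemma}\label{lem:order}
For any envelope $f$ and any $\ell\ge0$, $\kappa(\I_\ell f)\le\kappa(f)$.
\end{lemma}

The remaining facts are classical (Sharir and Agarwal, 1995).

\begin{lemma}\label{lem:count}
For envelopes $f$ and $g$:
\begin{itemize}
\item[(i)] $\kappa(f+g)\le\kappa(f)+\kappa(g)$;
\item[(ii)] $\nu(\min\{f,g\})\le\nu(f)+\nu(g)$;
\item[(iii)] $\nu(f)-1\le\kappa(f)\le2\nu(f)-2$.
\end{itemize}
\end{lemma}

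So $\kappa$ behaves well under sums and convolutions, $\nu$ behaves well under minima, and passing from $\nu$ back to $\kappa$ loses a factor of two. Following (\ref{eq:rec}) node by node would lose this factor at every level of the tree, and a phylogeny can have $n-1$ levels.

\subsection{A Worst-Case Bound}

\begin{theorem}\label{thm:pieces}
If there are $n_v$ tips at or below $v$, then $M_v$ has at most $4n_v^{\log_25}$ pieces. This holds for every tree, and for all branch lengths, penalties and data.
\end{theorem}

The proof takes the path from $v$ to a central node of its subtree, and separates two cases. If the path has no shift, then only sums and convolutions are applied along it, and by Lemma~\ref{lem:order} nothing is lost however long it is. If it has a shift, then everything below the central node, which is more than half of the tips, contributes only a constant. The factor of two is therefore lost only each time the number of tips halves. Splitting at a central node is the device that Spira (1971) and Brent (1974) used to balance formulae. Here it is needed only in the analysis.

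\begin{theorem}\label{thm:alg}
For $d=1$, Algorithm 1 solves the penalised problem (\ref{eq:pen}) exactly using $O(n^{1+\log_25}\log n)=O(n^{3.33})$ arithmetic operations and comparisons. For rational input it runs in polynomial time.
\end{theorem}

For a complete binary tree the same proof gives $O(n^{2.33})$ operations. We can also handle all values of a common penalty at once, and criteria that are not additive.

\begin{corollary}\label{cor:path}
For $d=1$, at most $2n$ runs of Algorithm 1 produce a list of at most $n$ sets of shifts with the following property. For every concave function $G$ on $[0,\infty)^2$ that is non-decreasing in each argument, the list contains a minimiser of $G(|S|,\C(S))$ over all $S$.
\end{corollary}

This covers $\C(S)+\mathrm{pen}(|S|)$ for any concave non-decreasing penalty. It also covers $n\log\{\C(S)+s\}+\beta|S|$ with $s>0$, a regularised profile likelihood for an unknown rate.

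\section{Limits of Exact Computation}\label{sec:limits}

\subsection{Two Traits}

\begin{theorem}\label{thm:two}
For $d=2$, deciding whether the value of (\ref{eq:pen}) is at most a given rational number is NP-complete. This holds for ultrametric trees with positive branch lengths and a common penalty.
\end{theorem}

In the proof, small clades hang from a path, and each either does or does not contain a shift. Groups of three clades are forced to act together, and each group turns the trait vector through roughly a right angle. One trait then forces the two halves of the path to make the same sequence of choices. The other measures how evenly these choices split a given set of integers.

\subsection{A Prescribed Number of Shifts}

Corollary~\ref{cor:path} solves (\ref{eq:con}) for those $K$ that are vertices of the lower convex hull of the points $(|S|,\C(S))$. The other values of $K$ are a real obstacle.

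\begin{theorem}\label{thm:K}
For $d=1$, deciding whether the value of (\ref{eq:con}) is at most a given rational number is W[1]-hard with parameter $K$. This holds for ultrametric trees with positive branch lengths. Hence, unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no algorithm whose running time is a computable function of $K$ times a polynomial in the input length.
\end{theorem}

In particular, a polynomial-time algorithm would contradict the exponential time hypothesis. The proof uses the budget of $K$ shifts to select exactly one clade from each of several stretches of a path. The cost then becomes the squared distance between a sum of selected numbers and a target.

\subsection{Approximation}

Both reductions use data given to high precision. Our last result shows that this cannot be avoided.

\begin{theorem}\label{thm:fptas}
Fix $d$. Given rational input and $0<\epsilon\le1$, we can find, for every $K$, a set of $K$ shifts whose cost is at most $1+\epsilon$ times the value of (\ref{eq:con}). The running time is polynomial in the input length and $1/\epsilon$.
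\end{theorem}

Minimising over $K$ gives the same guarantee for (\ref{eq:pen}) with a common penalty.

\section{Discussion}

Theorem~\ref{thm:alg} applies beyond phylogenetics. An observation at any node can be represented by an extra tip with a prohibitive penalty, and a node with one child can be padded with a tip whose penalty is zero. So the truncated quadratic, or weak membrane, energy of Blake and Zisserman (1987) can be minimised in polynomial time on any tree. Finite penalties on the extra tips allow for outliers as well.

Some questions remain. We do not claim that the exponent $\log_25$ is best, and for the Potts model the bound of Li and Han (2026) is smaller than ours. We have not shown that (\ref{eq:con}) is NP-hard for one trait, and the trees in our reductions have nodes with more than two children. We treat the selection strength as given, so in practice the algorithm would be run over a grid of values. Criteria such as the phylogenetic BIC of Khabbazian et al. (2016), whose penalty depends jointly on the positions of the shifts, are not covered. Finally, our results are worst-case guarantees, and we have not studied the algorithm empirically.

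\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aristide, L., dos Reis, S. F., Machado, A. C., Lima, I., Lopes, R. T. and Perez, S. I. (2016). Brain shape convergence in the adaptive radiation of New World monkeys. \emph{PNAS} 113.

Bastide, P., An\'e, C., Robin, S. and Mariadassou, M. (2018). Inference of adaptive shifts for multivariate correlated traits. \emph{Systematic Biology} 67.

Bastide, P., Mariadassou, M. and Robin, S. (2017). Detection of adaptive shifts on phylogenies by using shifted stochastic processes on a tree. \emph{J. R. Statist. Soc. B} 79.

Bhathena, A., Fattahi, S., G\'omez, A. and K\"u\c{c}\"ukyavuz, S. (2024). A parametric approach for solving convex quadratic optimization with indicators over trees. arXiv:2404.08178.

Blake, A. and Zisserman, A. (1987). \emph{Visual Reconstruction}. MIT Press.

Brent, R. P. (1974). The parallel evaluation of general arithmetic expressions. \emph{J. ACM} 21.

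Del Pia, A. and Khajavirad, A. (2026). Treewidth and the complexity of box-constrained quadratic programs. arXiv:2609.35595.

Downey, R. G. and Fellows, M. R. (1995). Fixed-parameter tractability and completeness II: on completeness for W[1]. \emph{Theoretical Computer Science} 141.

Eisner, M. J. and Severance, D. G. (1976). Mathematical techniques for efficient record segmentation in large shared databases. \emph{J. ACM} 23.

Felsenstein, J. (1985). Phylogenies and the comparative method. \emph{American Naturalist} 125.

Garey, M. R. and Johnson, D. S. (1979). \emph{Computers and Intractability}. Freeman.

Hansen, T. F. (1997). Stabilizing selection and the comparative analysis of adaptation. \emph{Evolution} 51.

Ho, L. S. T. and An\'e, C. (2014). Intrinsic inference difficulties for trait evolution with Ornstein--Uhlenbeck models. \emph{Methods Ecol. Evol.} 5.

Ibarra, O. H. and Kim, C. E. (1975). Fast approximation algorithms for the knapsack and sum of subset problems. \emph{J. ACM} 22.

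Ingram, T. and Mahler, D. L. (2013). SURFACE: detecting convergent evolution from comparative data by fitting Ornstein--Uhlenbeck models with stepwise Akaike information criterion. \emph{Methods Ecol. Evol.} 4.

Jaffe, A. L., Slater, G. J. and Alfaro, M. E. (2011). The evolution of island gigantism and body size variation in tortoises and turtles. \emph{Biology Letters} 7.

Khabbazian, M., Kriebel, R., Rohe, K. and An\'e, C. (2016). Fast and accurate detection of evolutionary shifts in Ornstein--Uhlenbeck models. \emph{Methods Ecol. Evol.} 7.

Kolmogorov, V., Pock, T. and Rol\'inek, M. (2016). Total variation on a tree. \emph{SIAM J. Imaging Sci.} 9.

Kuric, M., Ahmetspahic, J. and Pock, T. (2024). Total generalized variation on a tree. \emph{SIAM J. Imaging Sci.} 17.

Li, L. and Han, S. (2026). Nonlinear optimization over trees with binary coupling decisions. Preprint, Optimization Online.

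Mahler, D. L., Ingram, T., Revell, L. J. and Losos, J. B. (2013). Exceptional convergence on the macroevolutionary landscape in island lizard radiations. \emph{Science} 341.

Maidstone, R., Hocking, T., Rigaill, G. and Fearnhead, P. (2017). On optimal multiple changepoint algorithms for large data. \emph{Statistics and Computing} 27.

Rigaill, G. (2015). A pruned dynamic programming algorithm to recover the best segmentations with 1 to $K_{\max}$ change-points. \emph{J. Soc. Fran\c{c}aise de Statistique} 156.

Romano, G., Rigaill, G., Runge, V. and Fearnhead, P. (2022). Detecting abrupt changes in the presence of local fluctuations and autocorrelated noise. \emph{J. Amer. Statist. Assoc.} 117. Theorem numbering as in arXiv:2005.01379.

Sharir, M. and Agarwal, P. K. (1995). \emph{Davenport--Schinzel Sequences and Their Geometric Applications}. Cambridge University Press.

Spira, P. M. (1971). On time-hardware complexity tradeoffs for Boolean functions. \emph{Proc. 4th Hawaii Symposium on System Sciences}.

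Th\'epaut, S. (2019). \emph{Probl\`emes de clustering li\'es \`a la synchronie en \'ecologie}. PhD thesis, Universit\'e Paris-Saclay.

Uyeda, J. C. and Harmon, L. J. (2014). A novel Bayesian method for inferring and interpreting the dynamics of adaptive landscapes from phylogenetic comparative data. \emph{Systematic Biology} 63.

Zhang, W., Kenney, T. and Ho, L. S. T. (2024). Evolutionary shift detection with ensemble variable selection. \emph{BMC Ecology and Evolution} 24.

}

\newpage
\appendix
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Proofs for Section \ref{sec:model}}

\noindent{\bf Proof of Proposition \ref{prop:local}.}
For any $r\in\R^n$, the smallest value of $\|z\|^2$ subject to $T\,\mathrm{diag}(\ell)^{1/2}z=r$ is $r^\top V^{-1}r$. Apply this to each trait, with $\eta_v=\ell_v^{1/2}z_v$. Then $\C(S)$ is the minimum of $\sum_v\|\eta_v\|^2/\ell_v$ over all $\mu$, $\delta$ and $\eta$ for which (\ref{eq:model}) reproduces the data. Now fix the node values $x$. For $v\notin S$ we must take $\eta_v=x_v-x_{\pa(v)}$. For $v\in S$, $\delta_v$ is free and we can take $\eta_v=0$. \hfill$\Box$

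\medskip\noindent{\bf Proof of Proposition \ref{prop:rec}.}
Given $x_v$, the sum in Proposition~\ref{prop:local} separates over the children of $v$, which gives $Q_v$. For $M_v$, branch $v$ contributes $\|x_v-x\|^2/\ell_v$ if $v\notin S$, and $\beta_v$ if $v\in S$. We minimise over these two options and, unless $v$ is a tip, over $x_v$. \hfill$\Box$

\section{Proofs for Section \ref{sec:alg}}

\noindent{\bf Proof of Lemma \ref{lem:order}.}
We may take $\ell>0$. For each $x$ choose a minimiser $u(x)$ in the definition of $\I_\ell f(x)$. One exists because $f$ is continuous and non-negative. Adding the inequalities which say that $u(x)$ is at least as good as $u(x')$ at $x$, and conversely at $x'$, gives $\{u(x')-u(x)\}(x'-x)\ge0$. So $u$ is non-decreasing.

Let $J_0,\dots,J_\kappa$ be the pieces of $f$, made disjoint, with quadratics $q_0,\dots,q_\kappa$. If $u(x)\in J_i$ then, as $q_i\ge f$ everywhere,
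\[
\I_\ell f(x)=q_i(u(x))+\{x-u(x)\}^2/\ell\ \ge\ \I_\ell q_i(x)\ \ge\ \I_\ell f(x).
\]
Thus $\I_\ell f$ equals a single quadratic on each set $u^{-1}(J_i)$. These $\kappa+1$ sets are intervals, possibly empty, and they cover the line. \hfill$\Box$

\medskip\noindent{\bf Proof of Lemma \ref{lem:count}.}
Every breakpoint of $f+g$ is a breakpoint of $f$ or of $g$, which gives (i). Every quadratic appearing in $\min\{f,g\}$ appears in $f$ or in $g$, which gives (ii). The first inequality in (iii) is immediate.

For the second, list the quadratics of the pieces from left to right. Neighbouring entries differ. There is no subsequence $q,q',q,q'$ with $q\ne q'$, since $q-q'$ changes sign at most twice. We claim that such a sequence on $\nu$ symbols has length at most $2\nu-1$. The symbol whose first appearance is latest appears only once, as otherwise the symbol following that appearance would give a forbidden subsequence. Delete it, together with one of its neighbours if these are equal, and use induction on $\nu$. \hfill$\Box$

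\medskip\noindent{\bf Proof of Theorem \ref{thm:pieces}.}
We work with a larger class of functions, in which the levels of truncation are arbitrary. An \emph{expression of size one} is a function $\min\{q,c\}$, with $q$ a quadratic and $c\ge0$ a constant. If $F'$ and $F''$ are expressions of sizes $n'$ and $n''$, and $\ell,b,c\ge0$, then
\[
\min\{\I_\ell(F'+F'')+b,\ c\}
\]
is an \emph{expression of size $n'+n''$}. So an expression of size $n$ has a binary tree with $n$ tips, with an expression $F_w$ of size $n_w$ at each node $w$. By Proposition~\ref{prop:rec}, $M_v$ is an expression of size $n_v$. This includes nodes with more than two children, since expressions are bounded, and so the sum of two is obtained by taking $\ell=b=0$ and $c$ large.

The operator $\I_\ell$ distributes over minima and commutes with adding a constant. By (\ref{eq:quad}) it also satisfies $\I_\ell\I_{\ell'}=\I_{\ell+\ell'}$. It follows that
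\begin{equation}\label{eq:closed}
\text{if $F$ is an expression of size $n$, then so is $\min\{\I_\ell F+b,\ c\}$.}
\end{equation}

Let $p=\log_25$. We prove by induction that an expression $F$ of size $n$ has $\nu(F)\le2n^p$. The theorem then follows from Lemma~\ref{lem:count}(iii). The case $n=1$ is clear.

Let $n\ge2$. The nodes with more than $n/2$ tips form a path $v_0,\dots,v_r$ from the root, and $v_r$ is internal. Let $w$ and $w'$ be the children of $v_r$. For $j<r$ let $s_j$ be the child of $v_j$ that is off the path, and put $\rho=\sum_{j<r}n_{s_j}$. Then
\begin{equation}\label{eq:sizes}
n_w,\ n_{w'},\ \rho\ \le\ n/2,\qquad n_w+n_{w'}+\rho=n.
\end{equation}
Write $\ell_j,b_j,c_j$ for the constants at $v_j$. Define $U_r=\I_{\ell_r}(F_w+F_{w'})+b_r$ and $R_r=c_r$, and for $j<r$,
\[
U_j=\I_{\ell_j}(U_{j+1}+F_{s_j})+b_j,\qquad
R_j=\min\{\I_{\ell_j}(R_{j+1}+F_{s_j})+b_j,\ c_j\}.
\]
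Sums and convolutions distribute over minima, so downward induction on $j$ gives $F_{v_j}=\min\{U_j,R_j\}$. In particular $F=\min\{U_0,R_0\}$.

The function $U_0$ is built from $F_w$, $F_{w'}$ and the $F_{s_j}$ using only sums, convolutions and added constants. By Lemma~\ref{lem:order} and Lemma~\ref{lem:count}(i), $\kappa(U_0)$ is at most the sum of $\kappa$ over these functions, of which there are at least two. Lemma~\ref{lem:count}(iii) and the inductive hypothesis give
\[
\nu(U_0)\le1+\kappa(U_0)\le4n_w^p+4n_{w'}^p+4\sum_{j<r}n_{s_j}^p-3\le4(n_w^p+n_{w'}^p+\rho^p)-3.
\]
If $r=0$ then $R_0$ is constant. Otherwise, as $R_r$ is constant, (\ref{eq:closed}) shows that $R_{r-1}$ is an expression of size $n_{s_{r-1}}$, and hence $R_0$ is an expression of size $\rho$. In both cases $\nu(R_0)\le1+2\rho^p$. By Lemma~\ref{lem:count}(ii) and (\ref{eq:sizes}),
\[
\nu(F)\le4n_w^p+4n_{w'}^p+6\rho^p\le(4n+2\rho)(n/2)^{p-1}\le10\,(n/2)^p=2n^p.
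\]
\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{thm:alg}.}
Correctness follows from Proposition~\ref{prop:rec}, because $Q_v$ is the minimum of the quadratics appearing in it. By Theorem~\ref{thm:pieces} and Lemma~\ref{lem:count}(i), $Q_v$ has $O(n_v^p)$ pieces, and step 3(a) is linear in this number.

The minimum of $m$ quadratics can be found in $O(m\log m)$ operations. We treat the two halves of the list recursively and merge the results in one pass, which takes $O(m)$ operations by Lemma~\ref{lem:count}(iii). A breakpoint is stored as a specified root of a quadratic equation. Two such roots can be compared with a bounded number of arithmetic operations and sign tests, by squaring. Thus node $v$ needs $O(n_v^p\log n_v)$ operations, and there are $n-1$ internal nodes.

Each stored quadratic is the penalised cost of one particular set of shifts in a subtree, as a function of one node value. Its coefficients therefore come from solving a linear system of order $O(n)$ formed from the input. In lowest terms they have polynomial length. \hfill$\Box$

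\medskip\noindent{\bf Proof of Corollary \ref{cor:path}.}
We use the chord method of Eisner and Severance (1976). Let $\Gamma$ be the sum of $[0,\infty)^2$ and the convex hull of the points $(|S|,\C(S))$. Its lower boundary is convex and non-increasing. It contains $(0,\C(\emptyset))$, and also $(n-1,0)$, which is attained by shifting all terminal branches but one.

Take two consecutive known points on this boundary. If their chord is horizontal it lies on the boundary. Otherwise run Algorithm 1 with $\beta$ equal to minus its slope. This either shows that the chord lies on the boundary, or gives a new boundary point whose value of $|S|$ is strictly in between. After at most $2n$ runs we have at most $n$ points, including every vertex of $\Gamma$.

Any point of $\Gamma$ is coordinatewise at least some convex combination of vertices. So the value of $G$ there is at least its smallest value at a vertex. \hfill$\Box$

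\section{Proofs for Section \ref{sec:limits}}

Both hardness proofs use one construction. For an integer $B\ge1$, call a symmetric tridiagonal $N\times N$ matrix $\Lambda$ \emph{$B$-regular} if $\Lambda_{t,t+1}\le-1/B$ for all $t<N$, and its row sums $g_t$ lie in $[1/B,B]$. With $\lambda_t=-1/\Lambda_{t,t+1}\le B$ we have
\begin{equation}\label{eq:form}
x^\top\Lambda x=\sum_{t<N}(x_{t+1}-x_t)^2/\lambda_t+\sum_tg_tx_t^2,
\end{equation}
so $\Lambda$ is positive definite.

\begin{lemma}\label{lem:real}
Suppose we are given a rational $B$-regular matrix $\Lambda$, non-zero vectors $f_t\in\mathbb Q^d$, rationals $b_t$, positive integers $w_t$ and a rational $\omega>0$. For $\sigma\in\{0,1\}^N$ let
\[
\Psi(\sigma)=\sum_tb_t\sigma_t-\sum_{s,t}(\Lambda^{-1})_{st}\langle f_s,f_t\rangle\sigma_s\sigma_t.
\]
In time polynomial in the input length, $B$ and $W=\sum_tw_t$, we can construct an ultrametric tree with positive branch lengths, data at its tips, a penalty $\beta$ and a number $C_0$, all rational, for which there are sets of shifts $S_\sigma$ such that:
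\begin{itemize}
\item[(i)] $|S_\sigma|=\sum_tw_t\sigma_t$;
\item[(ii)] $0\le\C(S_\sigma)+\beta|S_\sigma|-C_0-\Psi(\sigma)\le\omega$;
\item[(iii)] any set of shifts not of this form has a larger penalised cost than every $S_\sigma$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
\emph{The tree.} Start with a path of nodes $1,\dots,N$, rooted at node 1, with branch lengths $\lambda_t$. All tips will be at depth $H=(N+2)B$. Let $h_t\in[3B,H]$ be $H$ minus the depth of node $t$. Put
\[
\pi_t=h_tf_t,\qquad e_t=\frac{b_t-h_t\|f_t\|^2}{w_t},\qquad E=\sum_tw_t|e_t|,\qquad \bar E=\sum_th_t\|f_t\|^2.
\]
Choose $\beta>12W(E+\bar E)$ so large that every $\tau_t=6\|\pi_t\|^2/(\beta-e_t)$ is at most $\tau=\min\{1,\omega/\bar E\}$. A number of polynomial length suffices. We attach two clades to each node $t$.

The \emph{switch} is a branch of length $h_t-\tau_t$ that leads to $3w_t$ terminal branches of length $\tau_t$. Of its tips, $w_t$ have value $-2\pi_t$ and $2w_t$ have value $\pi_t$.

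The \emph{anchor} is a branch of length $h_t-a_t$ that leads to $HB$ terminal branches of length $a_t$, whose tips have value 0. We choose $a_t$ so that
\[
h_t-a_t+\frac{a_t}{HB}=r_t,\qquad\text{where}\quad\frac1{r_t}=g_t-\frac1{h_t}.
\]
As $h_t/(HB)\le1/B<r_t\le3B/2<h_t$, the solution satisfies $0<a_t<h_t$.

Let $S_\sigma$ consist of the terminal branches with value $-2\pi_t$ in the switches with $\sigma_t=1$. This gives (i).

\emph{The cost of a switch.} We use Proposition~\ref{prop:local}. Suppose that $i$ tips with value $-2\pi_t$ and $j$ tips with value $\pi_t$ are unshifted, that their mean is $\bar y$, and that their parent has value $u$. Their branches contribute
\begin{equation}\label{eq:switch}
(\beta-e_t)\,s(i,j)+\frac{i+j}{\tau_t}\|u-\bar y\|^2,\qquad s(i,j)=\frac{3ij}{2(i+j)}\le w_t,
\end{equation}
where $s(0,0)=0$. Under $S_\sigma$ we have $s(i,j)=(1-\sigma_t)w_t$ and $\bar y=\sigma_t\pi_t$.

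\emph{Proof of (ii).} Minimising over the internal node of each clade gives
\[
\C(S_\sigma)=\sum_t(1-\sigma_t)w_t(\beta-e_t)+D(\sigma),
\]
where, for some $h_t'\in[h_t-\tau_t,h_t]$ depending on $\sigma_t$,
\[
D(\sigma)=\min_x\Big\{\sum_{t<N}\frac{\|x_{t+1}-x_t\|^2}{\lambda_t}+\sum_t\frac{\|x_t\|^2}{r_t}+\sum_t\frac{\|x_t-\sigma_t\pi_t\|^2}{h_t'}\Big\}.
\]
Let $D_0(\sigma)$ be the same quantity with $h_t$ in place of $h'_t$. By (\ref{eq:form}),
\[
D_0(\sigma)=\sum_t\sigma_th_t\|f_t\|^2-\sum_{s,t}(\Lambda^{-1})_{st}\langle f_s,f_t\rangle\sigma_s\sigma_t\le\bar E.
\]
Since $1\le h_t/h_t'\le1+\tau$, we have $0\le D-D_0\le\tau\bar E\le\omega$. The definition of $e_t$ now gives (ii), with $C_0=\sum_tw_t(\beta-e_t)$. We also see that the penalised cost of $S_\sigma$ is at most $\beta W+E+2\bar E$.

\emph{Proof of (iii).} Take any $S$. Let $i_t$ and $j_t$ be its counts of unshifted tips in switch $t$, and let $m$ be its number of shifts that are not on terminal branches of switches. By (\ref{eq:switch}),
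\[
\C(S)+\beta|S|\ge\beta W-E+\beta m+\beta\sum_t\{s(i_t,j_t)+2w_t-i_t-j_t\}.
\]
The term in braces equals $2w_t$ if $i_t=j_t=0$. Otherwise we use the identity
\[
(i+j)\{s(i,j)+2w-i-j\}=i(w-i)+(2w-j)(j+i/2).
\]
The right-hand side is a non-negative multiple of $1/2$, which vanishes only if $j=2w$ and $i\in\{0,w\}$. As $i+j\le3W$, any $S$ that is not an $S_\sigma$ has penalised cost at least $\beta W-E+\beta/(6W)$. By the choice of $\beta$ this exceeds $\beta W+E+2\bar E$. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{thm:two}.}
The problem is in NP, as $\C(S)$ can be computed by solving a linear system. We reduce from \textsc{Partition}, which is NP-complete (Garey and Johnson, 1979): given positive integers $a_1,\dots,a_m$, is there $z\in\{-1,1\}^m$ with $a^\top z=0$? Put
\[
\gamma=1/16,\qquad c_j=\gamma^{4j-3},\qquad \varepsilon=\gamma^{12m}\Big/\sum_ja_j.
\]

\emph{The matrix.} Index the $N=6m$ nodes by the integers $\pm(4j-3)$, $\pm(4j-2)$ and $\pm(4j-1)$, for $j=1,\dots,m$, in increasing order. We call these the inner, middle and outer nodes of the block $(j,\pm)$. Let $\Lambda$ be the inverse of the matrix $(\gamma^{|s-t|})$.

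This is the precision matrix of a Gaussian Markov chain with unit variances, in which successive correlations are $\gamma$ or $\gamma^2$. It is therefore tridiagonal. If a node has correlations $\gamma'$ and $\gamma''$ with its neighbours, taken to be zero for a missing neighbour, then its off-diagonal entries are $-\gamma'/(1-\gamma'^2)$ and $-\gamma''/(1-\gamma''^2)$. Its row sum is $1/(1+\gamma')+1/(1+\gamma'')-1\in[15/17,1]$. So $\Lambda$ is 256-regular.

\emph{The vectors.} For block $(j,\pm)$ define
\[
P_j^\pm=(1,\ \pm\varepsilon a_j/c_j),\qquad R_j=(-\gamma^{8j-4},\ 1).
\]
Give the middle node the vector $f_{\rm mid}=(1,1)$, and give the inner and outer nodes
\[
f_{\rm in}=\frac{P_j^\pm-\gamma^2R_j}{1-\gamma^4}-\frac{\gamma f_{\rm mid}}{1+\gamma^2},\qquad
f_{\rm out}=\frac{R_j-\gamma^2P_j^\pm}{1-\gamma^4}-\frac{\gamma f_{\rm mid}}{1+\gamma^2}.
\]
These are chosen so that
\begin{equation}\label{eq:moments}
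f_{\rm in}+\gamma f_{\rm mid}+\gamma^2f_{\rm out}=P_j^\pm,\qquad
\gamma^2f_{\rm in}+\gamma f_{\rm mid}+f_{\rm out}=R_j.
\end{equation}
In each coordinate, $f_{\rm in}$ is within $0.1$ of $(1,0)$ and $f_{\rm out}$ is within $0.1$ of $(0,1)$. Hence every $\|f_t\|^2\le2$, and both vectors have inner product at least $0.8$ with $f_{\rm mid}$.

Let $J_{st}=\gamma^{|s-t|}\langle f_s,f_t\rangle$, and take $b_t=\sum_sJ_{st}$ and $w_t=1$. In terms of the signs $\zeta_t=2\sigma_t-1$,
\[
\Psi(\sigma)=\tfrac12\sum_{s<t}J_{st}-\tfrac12\Phi(\zeta),\qquad \Phi(\zeta)=\sum_{s<t}J_{st}\zeta_s\zeta_t.
\]

\emph{A maximiser of $\Phi$ is constant on blocks.} Suppose that an inner or outer node disagrees in sign with its middle node, and flip its sign. The term linking the two nodes increases by at least $1.6\gamma$. Every other node is at distance at least 2, with at most two at each distance. So the other terms decrease in total by at most $8\gamma^2/(1-\gamma)<1.6\gamma$, and $\Phi$ increases.

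\emph{The value of $\Phi$.} Let block $(j,+)$ have sign $z_j$ and block $(j,-)$ have sign $z'_j$. By (\ref{eq:moments}), the sum of $J_{st}$ between blocks $(i,+)$ and $(j,-)$ is
\[
c_ic_j\langle P_i^+,P_j^-\rangle=c_ic_j-\varepsilon^2a_ia_j.
\]
Between blocks $(i,\pm)$ and $(j,\pm)$ on the same side, with $i<j$, it is
\[
\gamma^{1-4i}c_j\langle R_i,P_j^\pm\rangle=-c_ic_j\pm\varepsilon\gamma^{1-4i}a_j.
\]
Let $\Phi_0$ be $\sum_jc_j^2$ plus the sum of $J_{st}$ over pairs $s<t$ in the same block. Adding up,
\[
\Phi=\Phi_0-\tfrac12\{c^\top(z-z')\}^2+\varepsilon\sum_{i<j}\gamma^{1-4i}a_j(z_iz_j-z_i'z_j')-\varepsilon^2(a^\top z)(a^\top z').
\]
If $z=z'$ this equals $\Phi_0-\varepsilon^2(a^\top z)^2$. If $z\ne z'$ then $|c^\top(z-z')|\ge c_m$, because $c_{j+1}=\gamma^4c_j$. The last two terms are together at most $3\gamma^{8m}$, so in this case
\[
\Phi\le\Phi_0-\tfrac12\gamma^{8m-6}+3\gamma^{8m}<\Phi_0-\varepsilon^2.
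\]

Thus $\max\Phi=\Phi_0$ if a partition exists, and $\max\Phi\le\Phi_0-\varepsilon^2$ otherwise. Apply Lemma~\ref{lem:real} with $\omega=\varepsilon^2/4$. The value of (\ref{eq:pen}) is at most $C_0+\frac12\sum_{s<t}J_{st}-\frac12\Phi_0+\omega$ if and only if a partition exists. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{thm:K}.}
We reduce from deciding whether a graph has a clique of size $c\ge2$, which is W[1]-hard with parameter $c$ (Downey and Fellows, 1995). Let the vertices be $0,\dots,m-1$, and assume there is at least one edge.

\emph{From cliques to sums.} This step is standard. Assign distinct powers $X_{ij}$ of $m$ to the ordered pairs $i\ne j$ in $\{1,\dots,c\}$. For each $i$, form the list of the numbers $u\sum_{j\ne i}X_{ij}$, with $u$ a vertex. For each $i<j$, form the list of the numbers $-uX_{ij}-vX_{ji}$, with $(u,v)$ an ordered pair of adjacent vertices. If we add one entry from each list, the coefficient of each $X_{ij}$ is an integer in $(-m,m)$, so the sum is zero only if all coefficients vanish. Hence a zero sum exists if and only if there is a clique.

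Append one more list, consisting of as many zeros as there are entries so far. Let $k$ be the resulting number of lists, which depends only on $c$. Number the entries $a_1,\dots,a_N$ list by list, let $r(t)$ be the list that contains entry $t$, and let $A=\max_t|a_t|$. A \emph{selection} is a sequence $t_1<\dots<t_k$ with $r(t_j)=j$.

Let $L$ be the sum of the last indices of lists $1,\dots,k-1$ and the first index of list $k$. Any $t_1,\dots,t_{k-1}$ can be completed to a selection with $\sum_jt_j=L$. Define
\[
\varphi_t=\frac{t+a_t/(4kA)}{N+1},\qquad\theta=\frac L{N+1},\qquad \Delta=\frac1{4kA(N+1)}.
\]
For a selection, $(N+1)(\sum_j\varphi_{t_j}-\theta)$ is an integer plus $\sum_ja_{t_j}/(4kA)$, and the latter is at most $1/4$ in absolute value. So if there is a clique, some selection has $\sum_j\varphi_{t_j}=\theta$. If there is none, every selection has $|\sum_j\varphi_{t_j}-\theta|\ge\Delta$.

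\emph{The matrix.} Put $\varphi_0=0$ and $\varphi_{N+1}=1$. Successive values of $\varphi$ increase by at least $1/\{2(N+1)\}$. Let $\Sigma$ be the covariance matrix of a Brownian bridge at the times $\varphi_1,\dots,\varphi_N$, so that $\Sigma_{st}=\varphi_s(1-\varphi_t)$ for $s\le t$. With $z_0=z_{N+1}=0$,
\[
z^\top\Sigma^{-1}z=\sum_{t=0}^N\frac{(z_{t+1}-z_t)^2}{\varphi_{t+1}-\varphi_t}.
\]
Let $f_t=\varphi_t(1-\varphi_t)\ge1/\{4(N+1)\}$ and $\Lambda=\mathrm{diag}(f)\,\Sigma^{-1}\mathrm{diag}(f)$. This matrix is tridiagonal, with off-diagonal entries $-f_tf_{t+1}/(\varphi_{t+1}-\varphi_t)$. Since $(f_{t+1}-f_t)/(\varphi_{t+1}-\varphi_t)=1-\varphi_t-\varphi_{t+1}$ for $0\le t\le N$, its row sums are $f_t(\varphi_{t+1}-\varphi_{t-1})$. So $\Lambda$ is $16(N+1)^2$-regular, and $(\Lambda^{-1})_{st}f_sf_t=\Sigma_{st}$.

\emph{The budget.} Take $w_t=2^k+2^{r(t)-1}$ and $K=(k+1)2^k-1$. The indicator $\sigma$ of a selection has $\sum_tw_t\sigma_t=K$. Conversely, suppose that $\sum_tw_t\sigma_t=K$. Then $\sigma$ has at most $k$ ones, and $\sum_t\sigma_t2^{r(t)-1}\equiv-1$ modulo $2^k$, so this sum has at least $k$ ones in binary. A sum of at most $k$ powers of two has this property only if there are exactly $k$ and they are distinct. Hence $\sigma$ is the indicator of a selection.

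\emph{The cost.} For a selection,
\[
\sum_{s,t}\Sigma_{st}\sigma_s\sigma_t=\sum_{j=1}^k(2k-2j+1)\varphi_{t_j}-\Big(\sum_{j=1}^k\varphi_{t_j}\Big)^2.
\]
Taking $b_t=\{2k-2r(t)+1-2\theta\}\varphi_t$ therefore gives $\Psi(\sigma)=(\sum_j\varphi_{t_j}-\theta)^2-\theta^2$.

Apply Lemma~\ref{lem:real} with $\omega=\Delta^2/2$. All sets of size $K$ pay the same penalty. So by (i) and (iii), the minimum in (\ref{eq:con}) is attained at an $S_\sigma$ with $\sigma$ a selection. By (ii), this minimum is at most $C_0-\beta K-\theta^2+\omega$ if and only if there is a clique. Finally, $K$ depends only on $c$, and $W\le2^{k+1}N$. The reduction thus takes time polynomial in $m$ and $2^k$, as required. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{thm:fptas}.}
We thin out the lists in a dynamic program, in the manner of Ibarra and Kim (1975). Make the tree binary, and forbid shifts on the inserted branches. For each $v\ne o$ and each $k$, we keep a list of sets of $k$ shifts on or below branch $v$. Each set has a cost
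\[
q(x)=a\|x-m\|^2+c,\qquad a,c\ge0,
\]
as a function of $x=x_{\pa(v)}$. The lists at $v$ are formed from all pairs of entries at its two children, with and without a shift on $v$, and are then thinned. As in the proof of Theorem~\ref{thm:alg}, the coefficients have polynomial length. So non-zero values of $a$ and $c$ lie in $[2^{-L},2^L]$, with $L$ polynomial in the input length.

We first locate $m$ when $a>0$. In this case $\pa(v)$ is joined to some tip by unshifted branches. Let $i$ be the nearest such tip, at distance $D>0$. The Cauchy--Schwarz inequality along this path gives $c=q(m)\ge\|m-y_i\|^2/D$.

Next, $a$ is the cost for one trait when all data are zero and $x=1$. Give each node joined to $\pa(v)$ the value $\max\{0,1-s/D\}$, where $s$ is its distance from $\pa(v)$, and give all other nodes the value zero. This costs at most $1/D$ along each of at most $n$ downward paths. Hence $a\le n/D$, and
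\begin{equation}\label{eq:near}
\|m-y_i\|^2\le nc/a.
\end{equation}

Let $\xi=\epsilon/(6n)$. Group the entries of a list according to the intervals $[(1+\xi)^j,(1+\xi)^{j+1})$ that contain $a$ and $c$, treating zero separately. If $a>0$ and $c=0$, split the group by the value of $m$, which is one of the $y_i$. If $a,c>0$, let $\theta$ be the smallest value of $\sqrt{c/a}$ in the group. Split the group according to the cell that contains $m$, in a cubic grid whose cells have diameter between $\xi\theta/2$ and $\xi\theta$. By (\ref{eq:near}), $O\{n(\sqrt n/\xi)^d\}$ cells are occupied. Keep one entry from each resulting group. The lists then have polynomial size.

If $q'$ is kept in place of $q$, then for all $x$,
\[
q'(x)\le(1+\xi)\big\{(1+\xi)a\|x-m\|^2+(1+1/\xi)\xi^2c+c\big\}\le(1+\xi)^3q(x).
\]
A pointwise bound $q'\le\rho q$ with $\rho\ge1$ is preserved by sums, by $\I_\ell$ and by minimising over $x$. Thinning occurs at most $n$ times between any tip and the root. So, for each $K$, the best pair of entries at the root with $K$ shifts in total has cost at most $(1+\xi)^{3n}\le1+\epsilon$ times the optimum. \hfill$\Box$

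\end{document}
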